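\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\ee}{\mathbf e}
\newcommand{\uu}{\langle u\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title[Sharp noncommutative discrete spherical ergodic theorems]
{Sharp maximal and pointwise theorems for noncommutative discrete spherical ergodic averages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L51; Secondary 42B25, 47A35}
\keywords{Noncommutative $L_p$ spaces, discrete spherical averages, weak type endpoint, almost uniform convergence, dimension-free estimates}
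\maketitle

\section*{\textbf{Abstract}}
For trace-preserving actions of $\Z^d$, $d\ge5$, on semifinite von Neumann algebras, we prove a weak type maximal inequality for the discrete spherical averages at the endpoint $p=\frac d{d-2}$. With no ergodicity assumption, the averages minus an explicit arithmetic term tend to zero bilaterally almost uniformly on $L_p$ for $\frac d{d-2}\le p<\infty$, and almost uniformly for $2\le p<\infty$. Both thresholds are optimal. We also find the order of the best strong type constant as $p\downarrow\frac d{d-2}$, and show that it has order $(\frac p{p-1})^2$ in all sufficiently high dimensions.

\section{\textbf{Introduction}}
Since Bourgain's work on arithmetic ergodic theorems \cite{Bou}, the circle method has been the main tool for maximal functions over thin sets of lattice points. A basic example is given by the averages over the spheres $\{m\in\Z^d:|m|^2=n\}$. For $d\ge5$ such a sphere has $r_d(n)\asymp_d n^{d/2-1}$ points. Magyar, Stein and Wainger \cite{MSW} proved that the associated maximal function is bounded on $\ell_p(\Z^d)$ exactly when
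\[
p>p_d:=\frac d{d-2}.
\]
At $p=p_d$, Ionescu \cite{Ion} proved restricted weak type, and Lai and Liu \cite{LL} recently proved weak type. Hormozi, Niksi\'nski and Wr\'obel \cite{HNW} obtained bounds independent of $d$ for $p\ge2$. The pointwise ergodic theorem is due to Magyar \cite{Mag}. It assumes \emph{strong ergodicity}, that is, ergodicity of every subgroup $q\Z^d$.

Noncommutative individual ergodic theorems began with Lance \cite{Lan} and Yeadon \cite{Yea}, and their $L_p$ theory was built by Junge and Xu \cite{Jun,JX}. Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$, and let $\gamma$ be an action of $\Z^d$ by trace-preserving automorphisms. We index the averages by the squared radius:
\[
M_nx=\frac1{r_d(n)}\sum_{|m|^2=n}\gamma^mx,\qquad n\ge1 .
\]
Chen, Hong and Li \cite{CHL} proved that
\begin{equation}\label{CHL}
\big\|{\sup_n}^+M_nx\big\|_p\le C_{p,d}\|x\|_p,\qquad d\ge5,\quad p>p_d .
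\end{equation}
For the same $p$, they showed that $M_nx\to\tau(x)1$ bilaterally almost uniformly (b.a.u.) if $\tau(1)=1$ and $\gamma$ is strongly ergodic. A restricted weak type estimate at $p_d$ has since been obtained, as reported in \cite[Section 1]{CHL}. For dimension-free bounds with dyadic radii and $p\ge2$, see Zhang \cite{Zha}.

Our first result is the unrestricted endpoint inequality, with one majorant serving all levels, together with a one-sided inequality on $L_2$.

\begin{theorem}\label{A}
Let $d\ge5$.

{\rm(i)} For every positive $x\in L_{p_d}(\M)$ there is a positive $h\in L_{p_d,\infty}(\M)$ such that
\[
M_nx\le h\quad\text{for all }n,\qquad \|h\|_{p_d,\infty}\le C_d\|x\|_{p_d}.
\]

{\rm(ii)} For every $x\in L_2(\M)$ and $t>0$ there is a projection $e\in\M$ such that
\[
\sup_n\|(M_nx)e\|_\infty\le t,\qquad\tau(1-e)\le C_dt^{-2}\|x\|_2^2 .
\]
\end{theorem}

The second result gives the exact ranges of b.a.u.\ convergence and of the stronger almost uniform (a.u.) convergence. It applies to every action.

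\begin{theorem}\label{B}
Let $d\ge5$, $1<p<\infty$ and $x\in L_p(\M)$. The limits $R_nx=\lim_{k\to\infty}M_{n+k!}\,x$ exist in $L_p(\M)$, and
\[
M_nx-R_nx\longrightarrow0\quad\text{b.a.u.\ if }p\ge p_d,\qquad\text{a.u.\ if }p\ge2 .
\]
If $\tau(1)=1$ and $\gamma$ is strongly ergodic, then $R_nx=\tau(x)1$. Even for such actions, b.a.u.\ convergence can fail for every $p<p_d$, and a.u.\ convergence can fail for every $p<2$.
\end{theorem}

Formula \eqref{Rn} below expresses $R_n$ through singular series and the rational eigenspaces of $\gamma$. For the last result, let $C_{p,d}$ be the best constant in \eqref{CHL} over all $\M$ and $\gamma$, and let $p'=\frac p{p-1}$.

\begin{theorem}\label{C}
{\rm(i)} For $d\ge5$ and $p_d<p\le2$, we have $C_{p,d}\asymp_d(p-p_d)^{-1/p_d}$.

{\rm(ii)} There are absolute constants $c,C>0$ and, for each $p>1$, an integer $d(p)$ such that $c\,(p')^2\le C_{p,d}\le C(p')^2$ for all $d\ge d(p)$. In particular, \eqref{CHL} holds with a constant depending only on $p$.
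\end{theorem}

The scalar endpoint proof in \cite{LL} selects points on each sphere and counts incidences, a step with no evident operator analogue. We instead control the critical part of the circle method by column square functions. Two of our devices have close counterparts in \cite{LL}: truncation at a height depending on the scale, and an area argument for rational frequencies. For Theorem \ref{C}(ii) we use the saddle point comparison with discrete Gaussians, as in \cite{HNW,JS}. We combine it with a martingale representation of these Gaussians, and interpolate before integrating over the arcs. The four-dimensional problem with odd $n$ is not treated here.

Section \ref{s2} collects preliminaries and Section \ref{s3} decomposes $M_n$. Section \ref{s4} proves Theorem \ref{A} and the upper bound in Theorem \ref{C}(i). Convergence is proved in Section \ref{s5}, and the upper bound in Theorem \ref{C}(ii) in Section \ref{s6}. Section \ref{s7} contains all lower bounds and counterexamples.

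We write $\ee(t)=e^{2\pi it}$ and $\uu=(1+u^2)^{1/2}$. The constants $c,C$ may depend on $d$ in Sections \ref{s3}--\ref{s5}. Elsewhere they are absolute unless they carry a subscript.

\section{\textbf{Preliminaries}}\label{s2}
\subsection{Maximal norms}
We refer to \cite{JX} and \cite[Section 2]{CHL} for the space $L_p(\M;\ell_\infty)$ and its norm $\|{\sup_i}^+y_i\|_p$. For self-adjoint $y_i$ this is the infimum of $\|h\|_p$ over all $h$ with $-h\le y_i\le h$. The norm is determined by finite subfamilies, does not increase when the $y_i$ are multiplied by scalars of modulus at most one, and obeys complex interpolation in $p$. Taking real and imaginary parts gives
\begin{equation}\label{l2}
\big\|{\sup_i}^+y_i\big\|_2\le2\Big(\sum_i\|y_i\|_2^2\Big)^{1/2}.
\end{equation}
For a family $T=(T_i)$ of linear maps, $\|T\|_{*p}$ denotes its norm from $L_p(\M)$ to $L_p(\M;\ell_\infty)$. Recall that $\|h\|_{p,\infty}=\sup_tt\,\tau(\mathbf 1_{(t,\infty)}(|h|))^{1/p}$ is equivalent to a complete norm for $p>1$. We often use the Cauchy--Schwarz inequality
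\begin{equation}\label{CS}
\Big|\int f(\omega)y(\omega)\,d\omega\Big|^2\le\int|f(\omega)|^2d\omega\int|y(\omega)|^2d\omega
\end{equation}
for scalar $f$ and operator-valued $y$, where $|y|^2=y^*y$.

\subsection{Almost uniform convergence}
A sequence $y_n$ tends to $0$ a.u.\ if for each $\varepsilon>0$ there is a projection $e$ with $\tau(1-e)<\varepsilon$ and $\|y_ne\|_\infty\to0$. For b.a.u.\ convergence one uses $\|ey_ne\|_\infty$ instead.

Let $W(T)$ be the infimum of all $A$ such that, for each $x\in L_2(\M)$ and $t>0$, some projection $e$ satisfies $\sup_i\|(T_ix)e\|_\infty\le t$ and $\tau(1-e)\le A^2t^{-2}\|x\|_2^2$. Intersecting projections taken at levels proportional to $W(T^k)^{2/3}$, we get
\begin{equation}\label{Wsum}
W\Big(\sum_kT^k\Big)^{2/3}\le\sum_kW(T^k)^{2/3}.
\end{equation}

We use the Banach principle in the following form. Suppose that for each $\varepsilon>0$ we can write $y_n=y_n'+y_n''$, where $y_n'\to0$ a.u.\ and $\sup_n\|y_n''e\|_\infty\le\varepsilon$ for a projection $e$ with $\tau(1-e)\le\varepsilon$. Then $y_n\to0$ a.u., as one sees by intersecting the projections for the values $2^{-k}\varepsilon$. The bilateral version is the same.

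\subsection{Kernels and discrete Gaussians}
A kernel $K\in\ell_1(\Z^d)$ acts by $Kx=\sum_mK(m)\gamma^mx$ and has symbol $\widehat K(\xi)=\sum_mK(m)\ee(m\cdot\xi)$. On $L_2(\M)$ we have $K=\int_{\T^d}\widehat K\,dE$, where $E$ is the spectral measure of $\gamma$. In this way every bounded Borel symbol defines an operator on $L_2(\M)$.

For $\re z>0$ put $\vartheta(z)=\sum_{k\in\Z}e^{-\pi zk^2}$ and $\Gamma_z(m)=\vartheta(z)^{-d}e^{-\pi z|m|^2}$. By Jacobi's triple product, $\vartheta(z)\neq0$ and
\begin{equation}\label{Jac}
\widehat\Gamma_z(\xi)=\prod_{i=1}^d\prod_{j\ge1}\big(1-b_j(z)\sin^2\pi\xi_i\big),\qquad b_j(z)=\cosh^{-2}\big((j-\tfrac12)\pi z\big).
\end{equation}
The scalar dimension-free maximal theorem for $(\Gamma_s)_{s>0}$ is due to Mirek, Szarek and Wr\'obel; see \cite[Theorem 3]{HNW}. We prove an operator version by a dilation in the manner of Rota.

\begin{lemma}\label{gauss}
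Let $1<p<\infty$. If $|K_i|\le A\Gamma_{s_i}$ pointwise for some $s_i>0$, then $\|(K_i)\|_{*p}\le CA(p')^2$ and $W((K_i))\le C_dA$. Moreover $\|(M_1^k)_{k\ge0}\|_{*p}\le C(p')^2$.
\end{lemma}
\begin{proof}
Take finitely many independent random vectors $X_j\in\Z^d$ with sum $X$, independent copies $X_j'$, and a monotone family $(I_s)$ of random index sets independent of all these. Let $\mu_s$ be the law of $\sum_{j\in I_s}(X_j'-X_j)$. The $\sigma$-algebras $\mathcal F_s$ generated by the whole family $(I_{s'})_{s'}$ and the variables $X_j\mathbf 1_{j\notin I_s}$ are monotone in $s$, and
\[
\mu_sx=\E\big[\gamma^{-X}\,\E(\gamma^Xx\mid\mathcal F_s)\big].
\]
For $x\ge0$, the noncommutative Doob inequality \cite{Jun,JX05} gives a majorant $F$ of the conditional expectations with $\|F\|_p\le C(p')^2\|x\|_p$. Then $\E\gamma^{-X}F$ majorizes every $\mu_sx$. Hence $\|(\mu_s)\|_{*p}\le C(p')^2$.

If the $X_j$ have law $M_1$ and $I_k=\{1,\dots,k\}$, then $\mu_k=M_1^{2k}$. Applying this to $x$ and to $M_1x$ gives the last assertion.

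Next let $X_{ij}$ be $0$ or the $i$th basis vector with equal probability. Let $I_s=\{(i,j):j\le j_0,\ U_{ij}\le b_j(s)\}$, with $U_{ij}$ independent and uniform on $[0,1]$. By \eqref{Jac}, $\mu_s\to\Gamma_s$ in $\ell_1$ as $j_0\to\infty$. This proves the $L_p$ bound for $(\Gamma_s)$. Splitting $K_i$ and $x$ into positive parts gives it for $(K_i)$.

The averages over centered cubes are of weak type $(1,1)$ \cite{HLW}, and $\Gamma_s$ is at most $C_d$ times a convex combination of them. Thus for positive $y\in L_1(\M)$ and $t>0$ there is a projection $e$ with
\begin{equation}\label{w11}
e(\Gamma_sy)e\le t\quad\text{for all }s,\qquad\tau(1-e)\le C_dt^{-1}\|y\|_1 .
\end{equation}
Since $|K_ix|^2\le A^2\Gamma_{s_i}(|x|^2)$ by \eqref{CS}, the bound on $W$ follows.
\end{proof}

\section{\textbf{Decomposition of $M_n$}}\label{s3}
\subsection{The circle method}
Give $\Omega=(\Q/\Z)\times\mathbb R$ the product of counting and Lebesgue measure, and write $\omega=(a/q,u)$ with $(a,q)=1$. For real $N\ge1$ put
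\[
t_N(\omega)=\frac aq+\frac u{2N^2},\qquad g_N(m)=N^{-d}e^{-\pi|m|^2/N^2},
\]
and $V_N^\omega(m)=g_N(m)\ee(t_N(\omega)|m|^2)$. Note that $g_N\le C\Gamma_{N^{-2}}$. By Dirichlet's theorem, each $t\in\T$ is within $1/(qN)$ of some $a/q$ with $q\le N$. Choosing the least such $q$, we get a Borel set $\Omega_N\subset\{q\uu\le3N\}$ which $t_N$ maps bijectively onto $\T$. Each fixed $\omega$ lies in $\Omega_N$ for all large $N$.

Let $G(a/q,\xi)=q^{-d}\sum_{m\bmod q}\ee(a|m|^2/q+m\cdot\xi)$ if $q\xi\in\Z^d$, and $G(a/q,\xi)=0$ otherwise. The Gauss sum estimate is $|G|\le(2/q)^{d/2}$. Poisson summation gives
\begin{equation}\label{Poi}
\widehat{V_N^\omega}(\xi)=(1-iu)^{-d/2}\sum_{\ell\in\Z^d}G\Big(\frac aq,\frac\ell q\Big)\exp\Big(-\frac{\pi N^2|\xi-\ell/q|^2}{1-iu}\Big).
\end{equation}
In Sections \ref{s3}--\ref{s5}, the letters $N,Q,J$ denote elements of $\{1,2,4,\dots\}$, and $N$ is tied to $n$ by $N^2\le n<4N^2$. Orthogonality of characters gives
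\begin{equation}\label{circle}
M_n=\int_{\Omega_N}c_n(\omega)V_N^\omega\,d\omega,\qquad c_n(\omega)=\frac{N^{d-2}e^{\pi n/N^2}}{2r_d(n)}\ee(-nt_N(\omega)),
\end{equation}
and $|c_n|\le C$. Put $\mathfrak S_n(\xi)=\sum_{a/q\in\Q/\Z}\ee(-na/q)G(a/q,\xi)$. This series converges uniformly and vanishes for $\xi\notin\Q^d$. The classical singular series $\mathfrak S_n(0)$ is bounded below for $d\ge5$.

\begin{lemma}\label{symb}
For each $\xi\in\T^d$, we have $\widehat{M_n}(\xi)-\mathfrak S_n(\xi)/\mathfrak S_n(0)\to0$ as $n\to\infty$.
\end{lemma}
\begin{proof}
On $\Omega_N$, the function \eqref{Poi} is at most $C(q\uu)^{-d/2}$ in modulus, and this bound is integrable on $\Omega$. It tends to $(1-iu)^{-d/2}G(a/q,\xi)$ as $N\to\infty$. By dominated convergence, $\widehat{M_n}(\xi)=I_n\mathfrak S_n(\xi)+o(1)$ with $I_n$ independent of $\xi$. Now compare with $\widehat{M_n}(0)=1$.
\end{proof}

\subsection{Frequencies of low and high order}
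The set
\[
\Omega^{Q,J}=\{\omega:\ Q\le q<2Q,\ J\le\uu<2J\}
\]
has measure at most $CQ^2J$. Let $K_n^{Q,J}$ be the part of \eqref{circle} over $\Omega_N\cap\Omega^{Q,J}$. It vanishes unless
\[
\rho:=QJ/N\le2 .
\]
Fix $Q,J$, and put $\kappa=\frac1{4(d+1)}$ and $Z=Q^\kappa/J$. Call $\ell/q$ \emph{low} if its order in $\T^d$ is at most $Z$, and \emph{high} otherwise. Splitting \eqref{Poi} accordingly gives $V_N^\omega=L_N^\omega+H_N^\omega$.

There are at most $Z^{d+1}$ low points in $\T^d$, and each contributes a kernel of modulus $|G|g_N$. Hence
\begin{equation}\label{size}
|L_N^\omega|\le CQ^{1/4-d/2}J^{-d-1}g_N,\qquad|H_N^\omega|\le Cg_N .
\end{equation}
Let $\delta_q(\xi)=\min\{|q\xi-\ell|:\ell/q\text{ high}\}$, with $\min\emptyset=\infty$, and let $w_{q,\rho}=(1+\delta_q/\rho)^{-1}$. The exponential in \eqref{Poi} has modulus at most $\exp(-\pi|q\xi-\ell|^2/(16\rho^2))$. So for $\rho\le2$,
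\begin{equation}\label{Hhat}
|\widehat{H_N^\omega}(\xi)|\le C(QJ)^{-d/2}w_{q,\rho}(\xi).
\end{equation}
The gain needed at the endpoint comes from averaging this bound over $q$.

\begin{lemma}\label{count}
For all $\rho>0$ and $\xi\in\mathbb R^d$,
\[
\int_{\Omega^{Q,J}}w_{q,\rho}(\xi)^2\,d\omega\le CQ^2J(\rho+JQ^{-\kappa}).
\]
\end{lemma}
\begin{proof}
Let $k(\rho)$ be the number of $q\in[Q,2Q)$ with $\delta_q(\xi)\le\rho$. For each of them choose a high point $\ell_q/q$ with $|q\xi-\ell_q|\le\rho$.

If these points all coincide, then each $q$ is a multiple of their order, so $k(\rho)\le2Q/Z$. Otherwise $k(\rho)\ge2$, and the points do not all agree in some coordinate $i$. The origin and the points $(q,\ell_{q,i})$ are then non-collinear lattice points in the parallelogram
\[
\{(y,z):\ 0\le y\le2Q,\ |y\xi_i-z|\le\rho\},
\]
which has area $4Q\rho$. By Pick's theorem their convex hull has area at least $(k(\rho)-1)/2$. So $k(\rho)\le16Q\rho$.

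It follows that $\sum_qw_{q,\rho}(\xi)^2\le C\sum_{j\ge0}4^{-j}k(2^j\rho)\le CQ(\rho+1/Z)$. For each $q$, the variables $a,u$ range over a set of measure at most $CQJ$.
\end{proof}

Let $P_N^q=q^d\mathbf 1_{q\Z^d}\,g_N$. Its symbol is $\sum_\ell e^{-\pi N^2|\xi-\ell/q|^2}$. For $N\ge q/2$ it is a bounded multiple of a discrete Gaussian for the action $m\mapsto\gamma^{qm}$. So Lemma \ref{gauss} and \eqref{w11} apply to it uniformly in $q$.

\begin{lemma}\label{multi}
For $\omega\in\Omega^{Q,J}$ and $N\ge Q^2J$ we can write $H_N^\omega=P_N^qB^\omega+D_N^\omega$ on $L_2(\M)$, where
\[
Q^2J\int_{\Omega^{Q,J}}\Big(\|B^\omega x\|_2^2+\sum_{N\ge Q^2J}\|D_N^\omega x\|_2^2\Big)d\omega\le C\beta^2\|x\|_2^2
\]
and $\beta=(QJ)^{2-d/2}Q^{-\kappa/2}$.
\end{lemma}
\begin{proof}
Let $\ell(\xi)$ be a lattice point nearest to $q\xi$, obtained by rounding each coordinate, and let $\eta=|q\xi-\ell(\xi)|$. Define the symbol $b$ of $B^\omega$ by
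\[
b(\xi)=(1-iu)^{-d/2}G(a/q,\ell(\xi)/q)
\]
if $\ell(\xi)/q$ is high and $\eta\le1/Q$, and by $b(\xi)=0$ otherwise. By Lemma \ref{count} and the spectral theorem, it suffices to show that
\begin{equation}\label{pt}
|b|^2+\sum_{N\ge Q^2J}\big|\widehat{H_N^\omega}-b\widehat{P_N^q}\big|^2\le CJ(QJ)^{-d}w_{q,1/Q}^2 .
\end{equation}
In this sum $\rho$ runs over the dyadic numbers not exceeding $1/Q$.

In the second case of the definition of $b$ we have $\delta_q(\xi)\ge1/(2Q)$. Then \eqref{Hhat} bounds the left side by $C(QJ)^{-d}(Q\delta_q(\xi))^{-2}$, which suffices.

In the first case $w_{q,1/Q}(\xi)\ge1/2$. The terms with $\ell\ne\ell(\xi)$ have $|q\xi-\ell|\ge1/2$. So, with $y=N\eta/q$,
\begin{align*}
(QJ)^{d/2}\big|\widehat{H_N^\omega}-b\widehat{P_N^q}\big|&\le C\rho+C\big|e^{-\pi y^2/(1-iu)}-e^{-\pi y^2}\big|\\
&\le C\rho+C\min(y,1,J/y).
\end{align*}
The squares sum over $N$ to at most $C\log(2J)$. This proves \eqref{pt}.
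\end{proof}

\section{\textbf{Proof of Theorem \ref{A}}}\label{s4}
Write $K_n^{Q,J}=K_n^{\rm low}+K_n^{\rm maj}+K_n^{\rm min}$, suppressing $Q,J$ on the right. The first term is the contribution of $L_N^\omega$. The contribution of $H_N^\omega$ is called $K_n^{\rm maj}$ if $\rho\le1/Q$ and $K_n^{\rm min}$ if $1/Q<\rho\le2$, the other term being zero.

\begin{proposition}\label{major}
There is $\varepsilon=\varepsilon(d)>0$ such that, for $T=(K_n^{\rm low})_n$ or $T=(K_n^{\rm maj})_n$, and $p_d\le p\le2$,
\[
\|T\|_{*p}+W(T)\le C(QJ)^{-\varepsilon}.
\]
\end{proposition}
\begin{proof}
By \eqref{size}, $|K_n^{\rm low}|\le CQ^{-1/4}J^{-d}g_N$. So Lemma \ref{gauss} settles the first family.

For the second family, \eqref{size} and Lemma \ref{gauss} give $\|T\|_{*r}\le C_rQ^2J$ for every $r>1$. Lemmas \ref{gauss} and \ref{multi}, \eqref{l2} and Cauchy--Schwarz in $\omega$ give $\|T\|_{*2}\le C\beta$. Hence
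\[
\|T\|_{*p_d}\le C_r(Q^2J)^{1-\theta}\beta^\theta,\qquad\frac1{p_d}=\frac{1-\theta}r+\frac\theta2 .
\]
As $r\downarrow1$ we have $\theta\to4/d$, and the exponents of $Q$ and $J$ tend to $-2\kappa/d$ and $4/d-1$. So both are negative for a suitable $r$. Another interpolation covers $p_d\le p\le2$.

Finally, \eqref{CS} and Lemma \ref{multi} give
\[
|K_n^{\rm maj}x|^2\le y_0+\sum_{Q\le q<2Q}P_N^qy_q,\qquad\|y_0\|_1+\sum_q\|y_q\|_1\le C\beta^2\|x\|_2^2 .
\]
Here $y_0=CQ^2J\int\sum_N|D_N^\omega x|^2d\omega$, and $y_q=CQ^2J\int|B^\omega x|^2d\omega$ with the integral restricted to denominator $q$. Apply \eqref{w11} to each $y_q$ at level $t^2/(2Q)$, and Chebyshev's inequality to $y_0$ at level $t^2/2$. Intersecting the projections, we obtain $W(T)\le CQ^{1/2}\beta\le CQ^{-\kappa/2}J^{-1/2}$.
\end{proof}

For the remaining term we use kernels $S$ with values in a separable Hilbert space. We identify its vectors with columns in $B(\ell_2)$ and put $Sx=\sum_m\gamma^mx\otimes S(m)$. Then $|Sx|$ is affiliated with $\M$, and
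\[
\|Sx\|_1\le\sum_m\|S(m)\|\,\|x\|_1,\qquad\|Sx\|_2\le\sup_\xi\|\widehat S(\xi)\|\,\|x\|_2 .
\]

\begin{lemma}\label{column}
Let the kernels $S_Q$, indexed by dyadic $Q\ge1$, take values in mutually orthogonal subspaces. Suppose that
\[
\sum_m\|S_Q(m)\|\le AQ^2,\qquad\sup_\xi\|\widehat{S_Q}(\xi)\|\le BQ^{2-d/2}.
\]
Then $S=\sum_QS_Q$ has norm at most $CB$ on $L_2$, and for $x\in L_2\cap L_{p_d}$,
\[
\|Sx\|_{p_d,\infty}\le CA^{1-4/d}B^{4/d}\|x\|_{p_d}.
\]
\end{lemma}
\begin{proof}
The first assertion is clear. Put $p=p_d$, so that $p-1=\frac2{d-2}$ and $2-p=\frac{d-4}{d-2}$. For $\lambda>0$ let $y_Q=x\mathbf 1_{(\lambda Q^{d-2},\infty)}(|x|)$ and $z_Q=x-y_Q$. Summing geometric series in the functional calculus of $|x|$, we get
\begin{align*}
\Big\|\sum_QS_Qy_Q\Big\|_1&\le A\sum_QQ^2\|y_Q\|_1\le CA\lambda^{1-p}\|x\|_p^p,\\
\Big\|\sum_QS_Qz_Q\Big\|_2^2&\le B^2\sum_QQ^{4-d}\|z_Q\|_2^2\le CB^2\lambda^{2-p}\|x\|_p^p .
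\end{align*}
The second line uses orthogonality. Therefore
\[
\tau\big(\mathbf 1_{(2t,\infty)}(|Sx|)\big)\le C\Big(\frac{A\lambda}t+\frac{B^2\lambda^2}{t^2}\Big)\lambda^{-p}\|x\|_p^p .
\]
For $\lambda=At/B^2$ this is $CA^{2-p}B^{2p-2}t^{-p}\|x\|_p^p$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Fix $J$ and a dyadic $\rho\le2$. For each $Q>1/\rho$ with $N=QJ/\rho\ge1$, define
\[
S_Q(m)=(Q^2J)^{1/2}\big(H_N^\omega(m),\overline{H_N^\omega(m)}\big)_\omega\in L_2(\Omega^{Q,J};\mathbb C^2).
\]
Let $S^{J,\rho}=\sum_QS_Q$. For these $Q$ we have $\rho+JQ^{-\kappa}\le CJ\rho^\kappa$. By \eqref{size}, \eqref{Hhat} and Lemma \ref{count}, Lemma \ref{column} applies with $A=CJ$ and $B=CJ^{(3-d)/2}\rho^{\kappa/2}$. Thus
\begin{equation}\label{Sbound}
\|S^{J,\rho}\|_{L_{p_d}\to L_{p_d,\infty}}+\|S^{J,\rho}\|_{L_2\to L_2}\le CJ^{2/d-1}\rho^{2\kappa/d},
\end{equation}
which is summable over $J$ and $\rho$.

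(i) Let $x\in L_2\cap L_{p_d}$ be positive. By \eqref{CS}, both $|K_n^{\rm min}x|^2$ and $|(K_n^{\rm min}x)^*|^2$ are at most $C|S_Qx|^2\le C|S^{J,\rho}x|^2$. We have $(\re y)^2\le\frac12(|y|^2+|y^*|^2)$, and the square root is operator monotone. Hence $\re K_n^{\rm min}x\le C|S^{J,\rho}x|$.

For fixed $n$, the pair $(J,\rho)$ determines $Q$. Since $M_nx$ is self-adjoint, we conclude that
\begin{equation}\label{major2}
M_nx\le h_0+C\sum_{J,\rho}|S^{J,\rho}x|\qquad\text{for all }n .
\end{equation}
Here $h_0$ majorizes the real parts of $\sum_{Q,J}(K_n^{\rm low}+K_n^{\rm maj})x$. By Proposition \ref{major} we can take $\|h_0\|_{p_d}\le C\|x\|_{p_d}$. Now \eqref{Sbound} proves (i) for such $x$.

A general positive $x\in L_{p_d}$ is a sum of positive $x_k\in L_2\cap L_{p_d}$ with $\sum_k\|x_k\|_{p_d}\le2\|x\|_{p_d}$. We add their majorants.

(ii) The bound $|K_n^{\rm min}x|^2\le C\sum_\rho|S_Qx|^2$ and Chebyshev's inequality give $W((K_n^{\rm min})_n)\le CQ^{2-d/2}J^{(3-d)/2}$. Together with Proposition \ref{major}, this yields
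\begin{equation}\label{Wblock}
W\big((K_n^{Q,J})_n\big)\le C(QJ)^{-\varepsilon}
\end{equation}
for some $\varepsilon>0$. We conclude by \eqref{Wsum}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{C}(i)]
Apply the Marcinkiewicz theorem to the linear maps $S^{J,\rho}$. Its usual proof, splitting $x$ at the spectral level $t$ of $|x|$, is valid here. For $p_d<p\le\frac12(p_d+2)$ it bounds their $L_p$ norms by $C(p-p_d)^{-1/p}$ times the right side of \eqref{Sbound}. Complex interpolation covers the remaining $p\le2$. Now use \eqref{major2} with $\|h_0\|_p\le C\|x\|_p$, and note that $(p-p_d)^{-1/p}\asymp(p-p_d)^{-1/p_d}$.
\end{proof}

\section{\textbf{Pointwise convergence}}\label{s5}
We prove the positive assertions of Theorem \ref{B}.

\smallskip
Step 1. We have $\mathfrak S_{n+k!}(\xi)\to\mathfrak S_n(\xi)$ as $k\to\infty$, and $|\widehat{M_n}|\le1$. By Lemma \ref{symb} and the spectral theorem, $M_{n+k!}$ converges strongly on $L_2(\M)$ to
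\begin{equation}\label{Rn}
R_n=\sum_{\xi\in\Q^d/\Z^d}\frac{\mathfrak S_n(\xi)}{\mathfrak S_n(0)}E(\{\xi\}).
\end{equation}
The $M_n$ are contractions on every $L_p$. H\"older's inequality on $L_1\cap\M$ and density therefore give strong convergence for all $1<p<\infty$.

Being limits of averages, the $R_n$ do not increase the operator norm. They also satisfy both parts of Theorem \ref{A}, with the same $h$ and $e$. If $\tau(1)=1$ and $\gamma$ is strongly ergodic, then $E(\{\xi\})=0$ for rational $\xi\ne0$, and $E(\{0\})x=\tau(x)1$; see \cite[Section 2.4]{CHL}. In that case $R_nx=\tau(x)1$.

\smallskip
Step 2. Let $x\in L_2(\M)$ satisfy $E(\Q^d/\Z^d)x=0$, so that $R_nx=0$. Fix $Q,J$ and put $L=(2Q)!$. For $\omega\in\Omega^{Q,J}$, the kernel $V_N^\omega$ is an $L\Z^d$-periodic function times a complex Gaussian of width $N$. Hence
\[
\|V_N^\omega-V_N^\omega(\cdot-m)\|_{\ell_1}\le C_{J,m}/N,\qquad m\in L\Z^d .
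\]
So $\|K_n^{Q,J}(y-\gamma^my)\|_\infty\to0$ for $y\in L_2\cap\M$ and $m\in L\Z^d$. The closed span of these elements $y-\gamma^my$ is the orthogonal complement of the $L\Z^d$-invariant vectors, and it contains $x$.

By \eqref{Wblock} and the Banach principle, $K_n^{Q,J}x\to0$ a.u. By \eqref{Wsum} and \eqref{Wblock}, the tails of the series $M_n=\sum_{Q,J}K_n^{Q,J}$ have arbitrarily small $W$. Hence $M_nx\to0$ a.u.

\smallskip
Step 3. If $x=E(\{\xi\})x$, Lemma \ref{symb} gives $(M_n-R_n)x=\varepsilon_nx$ with scalars $\varepsilon_n\to0$. This tends to $0$ a.u. Such vectors and those of Step 2 span a dense subspace of $L_2$. By Theorem \ref{A}(ii) and the Banach principle, $(M_n-R_n)x\to0$ a.u.\ for all $x\in L_2$.

The space $L_2\cap L_{p_d}$ is dense in $L_{p_d}$. So Theorem \ref{A}(i), used with $e=\mathbf 1_{[0,t]}(h)$, gives b.a.u.\ convergence on $L_{p_d}$.

Finally let $p_0\in\{p_d,2\}$ and $x\in L_p$ with $p_0<p<\infty$. Then $x\mathbf 1_{(\varepsilon,\infty)}(|x|)$ lies in $L_{p_0}$ and differs from $x$ by at most $\varepsilon$ in operator norm. One more use of the Banach principle finishes the proof.\qed

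\section{\textbf{The dimension-free estimate}}\label{s6}
\subsection{Modulated Gaussians}
For $s>0$ put $\sigma=\sigma(s)=\min(s,1)$ and $\chi(s)=e^{-\pi s}/\sigma$. Let $\Lambda(\xi)=\sum_i\sin^2\pi\xi_i$. Let $Y=k^2$, where $k\in\Z$ has the one-dimensional law $\Gamma_s$, and let $\varphi(t)=\E\,\ee(tY)$. Define
\[
\Gamma_{s,t}(m)=\Gamma_s(m)\ee(t|m|^2)=\varphi(t)^d\,\Gamma_{s-2it}(m).
\]
By continuity and the behaviour as $s\to0$ and $s\to\infty$, we have $\E Y^j\asymp e^{-\pi s}\sigma^{-j}$ for $j=1,2,3$, and $\Var Y\asymp e^{-\pi s}\sigma^{-2}$. We fix a sufficiently small absolute constant $c_0>0$. Taylor's formula gives, for $|t|\le c_0\sigma$,
\begin{equation}\label{Tay}
\varphi(t)=\ee(t\,\E Y)\exp\big(-2\pi^2t^2\Var Y\,(1+O(|t|/\sigma))\big).
\end{equation}
Put $\mathfrak m_s=\{t\in\T:\operatorname{dist}(t,\frac12\Z)>c_0\sigma\}$. Estimates like (a) and (c) below appear in \cite{HNW}. We include short proofs.

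\begin{lemma}\label{theta}
{\rm(a)} If $|z-s|\le8c_0\sigma$, then $|\widehat\Gamma_z|\le e^{-c\chi(s)\Lambda}$ and $|1-\widehat\Gamma_z|\le C\chi(s)\Lambda$.

{\rm(b)} For $0<\varepsilon\le c_0$, we have $\|(\Gamma_{s-2it}-\Gamma_s)_{s>0,\,|t|\le\varepsilon\sigma}\|_{*2}\le C\varepsilon$.

{\rm(c)} If $d=1$ and $t\in\mathfrak m_s$, then $|\widehat\Gamma_{s,t}|\le1-ce^{-\pi s}$.
\end{lemma}
\begin{proof}
(a) On the disc $|z-s|\le\sigma/4$ we have $|b_j(z)|\le Ce^{-(2j-1)\pi(s-\sigma/4)}$. These bounds sum to at most $C\chi(s)$. The Schwarz lemma then gives $\sum_j|b_j(z)-b_j(s)|\le C\chi(s)|z-s|/\sigma$.

Also $0\le b_j(s)\le1$ and $\sum_jb_j(s)\asymp\chi(s)$. So for small $c_0$,
\[
\sum_j\big(2\re b_j(z)-|b_j(z)|^2\big)\ge2c\chi(s).
\]
Both claims follow from \eqref{Jac}, since $|1-by|^2\le\exp(-y(2\re b-|b|^2))$ for $0\le y\le1$.

(b) Choose $s_l>0$, $l\in\Z$, with $s_{l+1}=s_l+c_0\sigma(s_l)$. The numbers $\chi_l=\chi(s_l)$ are lacunary. Expand
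\[
\Gamma_z=\Gamma_{s_l}+\sum_{j\ge1}\zeta^jA_{l,j},\qquad\zeta=\frac{z-s_l}{8c_0\sigma(s_l)} .
\]
By (a) and Cauchy's estimate, $|\widehat A_{l,j}|\le C\min(\chi_l\Lambda,e^{-c\chi_l\Lambda})$. So \eqref{l2} gives $\|(A_{l,j})_l\|_{*2}\le C$. For $s\in[s_l,s_{l+1}]$, the values of $\zeta$ at $s$ and at $s-2it$ have modulus at most $5/8$ and differ by at most $C\varepsilon$. The norm in (b) is thus at most $C\varepsilon\sum_jj(5/8)^j$.

(c) Let $L$ be the largest power of $2$ with $L^2\le1/\sigma$. We have $\operatorname{dist}(2t,\Z)>2c_0\sigma$. Repeated doubling gives powers of two $l,l'\le L$ with $\operatorname{dist}(2tll',\Z)\ge c_0/2$. For $\psi(k)=\ee(tk^2+\xi k+\alpha)$,
\[
\psi(k+l)\psi(k-l')\overline{\psi(k)\psi(k+l-l')}=\ee(2tll').
\]
Using this for all $|k|<L$ gives $\sum_{|k|<2L}|1-\psi(k)|^2\ge cL$. Moreover $\Gamma_s(k)\ge ce^{-\pi s}/L$ for $|k|<2L$. For a suitable $\alpha$ we have $1-|\widehat\Gamma_{s,t}(\xi)|=\frac12\sum_k\Gamma_s(k)|1-\psi(k)|^2$, and (c) follows.
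\end{proof}

\begin{lemma}\label{remote}
Let $d\ge7$. For $\omega\in\Omega$ let $T^\omega=(\Gamma_{s,t_N(\omega)})_s$, where $N=s^{-1/2}$ and $s$ runs over the numbers $e^{-j/d}$, $j\ge1$, for which $\omega\in\Omega_N$ and $t_N(\omega)\in\mathfrak m_s$. Then
\[
\int_\Omega\|T^\omega\|_{*2}\,d\omega\le Ce^{-cd}.
\]
\end{lemma}
\begin{proof}
If the family is nonempty, then $q\ge3$ or $|u|\ge2c_0$. We work first in dimension one. Let $v_N$ be the symbol of $\Gamma_{s,t_N(\omega)}$ and let $f_N(\xi)=\widehat\Gamma_{q^2s}(q\xi)$. Let $b(\xi)=(1-iu)^{-1/2}G(a/q,\ell(\xi)/q)$, where $\ell(\xi)$ is the integer nearest to $q\xi$.

Since $N\le\vartheta(s)\le N+1$, formula \eqref{Poi} and Lemma \ref{theta}(c) give
\[
|v_N|,\ |b|\le\mu(\omega):=\min\big(1-c,\ C(q\uu)^{-1/2}\big).
\]
Put $y=N|\xi-\ell(\xi)/q|$. Isolating the term $\ell(\xi)$, as in Lemma \ref{multi}, gives
\[
|v_N-bf_N|\le Cq\uu/N+C\min(y,1,\uu/y).
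\]
Each dyadic interval contains $O(d)$ values of $N$, and $N\ge q\uu/3$. So $\sum_N|v_N-bf_N|^2\le Cd\uu$.

In dimension $d$, telescoping gives
\[
\Big|\prod_iv_N(\xi_i)-\prod_ib(\xi_i)f_N(\xi_i)\Big|\le\mu^{d-1}\sum_i|v_N-bf_N|(\xi_i).
\]
Apply \eqref{l2} to this difference, and Lemma \ref{gauss} to the symbols $\prod_if_N(\xi_i)$. We get $\|T^\omega\|_{*2}\le Cd^{3/2}\uu^{1/2}\mu^{d-1}$. Since $\mu^{d-1}\le C(1-c)^{d-7}(q\uu)^{-3}$, integration finishes the proof.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{C}(ii)}
By interpolation with $L_\infty$ we may assume $1<p\le3/2$. Put $r=\frac{1+p}2$, and define $\theta\in(0,1)$ by $\frac1p=\frac{1-\theta}r+\frac\theta2$. Until Step 4 we assume $n,d\ge n_0$, where $n_0$ will be large in terms of $p$.

\smallskip
Step 1. Choose $s=s(n)$ with $d\,\E Y=n$. If $s<1$, round it down to the form $e^{-j/d}$. Since $\partial_s\E Y=-\pi\Var Y$, we have $|n-d\,\E Y|\le C/\sigma$. The number $\nu=de^{-\pi s}$ is comparable to $n$ if $s\ge1$, and to $d$ if $s<1$. So $\nu\ge cn_0$. By orthogonality,
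\[
M_n=\Pi_n^{-1}\int_\T\ee(-nt)\Gamma_{s,t}\,dt,\qquad\Pi_n=\int_\T\ee(-nt)\varphi(t)^d\,dt .
\]
Split $M_n=M_n^0+M_n^{1/2}+M_n^{\mathfrak m}$ according to the sets $|t|\le c_0\sigma$, $|t-\frac12|\le c_0\sigma$ and $\mathfrak m_s$.

By \eqref{Tay} and dominated convergence, the first set contributes $(1+o(1))(2\pi d\Var Y)^{-1/2}$ to $\Pi_n$, uniformly as $\nu\to\infty$. The second contributes $O(\sigma e^{-c\nu})$ by Lemma \ref{theta}(a), because
\[
\varphi(t+\tfrac12)^d=\varphi(t)^d\,\widehat\Gamma_{s-2it}(\tfrac12,\dots,\tfrac12).
\]
So does $\mathfrak m_s$: use Lemma \ref{theta}(c) if $s\ge1$, and Lemma \ref{remote} for the trivial action if $s<1$. Hence $\Pi_n\ge c\sigma\nu^{-1/2}$ for large $n_0$.

\smallskip
Step 2. Substitute $t=\sigma\nu^{-1/2}y$. By \eqref{Tay}, $|\varphi(t)|^d\le e^{-cy^2}$ for $|t|\le c_0\sigma$. Therefore
\[
M_n^0=\alpha_n\Gamma_s+\int_{\mathbb R}\alpha_n(y)\,\varphi(t)^d(\Gamma_{s-2it}-\Gamma_s)\,dy,
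\]
where $|\alpha_n|,|\alpha_n(y)|\le C$, and $\alpha_n(y)=0$ if $|t|>c_0\sigma$.

Fix $y$ and view the integrand as a family in $n$. Its kernels are at most $C\Gamma_s$ in modulus, so its $*r$ norm is at most $C_p$. By Lemma \ref{theta}(b), its $*2$ norm is at most $Cn_0^{-1/2}|y|e^{-cy^2}$. Interpolating and then integrating in $y$, we get
\[
\|(M_n^0)_{n\ge n_0}\|_{*p}\le C(p')^2+C_pn_0^{-\theta/2}.
\]
Next, $M_n^{1/2}(m)=(-1)^{n+m_1+\dots+m_d}M_n^0(m)$. The same bound therefore holds for $M_n^{1/2}$. Indeed, apply it to $(x,-x)$ in $\M\oplus\M$, letting each generator also exchange the two summands.

\smallskip
Step 3. If $s\ge1$, then $M_n^{\mathfrak m}$ has norm at most $Cn^{1/2}$ on $L_1$. By Lemma \ref{theta}(c), its norm on $L_2$ is at most $Cn^{1/2}e^{-cn}$. These $n$ contribute at most $C\sum_{n\ge n_0}n^{1/2}e^{-c\theta n}$ to the $*p$ norm.

Now consider the $n$ with $s<1$. Since $dt=\frac s2\,du$ and $\Pi_n\ge csd^{-1/2}$, Lemma \ref{remote} gives $\|(M_n^{\mathfrak m})\|_{*2}\le C\sqrt d\,e^{-cd}$.

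For an $L_r$ bound, fix $k=k(p)\ge5$ with $p_k<r$, and let $n_0>k$. Given $x\ge0$, use \eqref{CHL} for the first $k$ generators. It gives $h$ with $\|h\|_r\le C_p\|x\|_r$ that majorizes $x$ and all its $k$-dimensional spherical averages. The $k$-dimensional Gaussian assigns to the sphere of squared radius $j$ the mass
\[
r_k(j)e^{-\pi sj}\vartheta(s)^{-k}\le C_k(1+j)^{k/2-1}e^{-\pi sj}s^{k/2}\le C_ks .
\]
Summing first over these $k$ coordinates, we find
\[
M_nx\le C_ks\,\Pi_n^{-1}\Gamma_s'h\le C_p\sqrt d\,\Gamma_s'h,
\]
where $\Gamma_s'$ is the Gaussian in the other $d-k$ coordinates. The kernels of $M_n^0$ and $M_n^{1/2}$ are at most $C\sqrt d\,\Gamma_s$ in modulus. So Lemma \ref{gauss} gives $\|(M_n^{\mathfrak m})\|_{*r}\le C_p\sqrt d$. By interpolation, $\|(M_n^{\mathfrak m})\|_{*p}\le C_p\sqrt d\,e^{-c\theta d}$.

Taking $n_0=n_0(p)$ large, we conclude that $\|(M_n)_{n\ge n_0}\|_{*p}\le C(p')^2$ for all $d\ge n_0$.

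\smallskip
Step 4. Fix $n<n_0$ and let $d\to\infty$. Both $M_n$ and $M_1^n$ are constant on the set of vectors with $n$ entries $\pm1$ and all other entries zero. Both give this set mass $1-O_n(1/d)$. So $\sum_{n<n_0}\|M_n-M_1^n\|_{\ell_1}\le1$ for $d\ge d(p)$. The last assertion of Lemma \ref{gauss} completes the proof.\qed

\section{\textbf{Sharpness}}\label{s7}
\subsection{The exponent $p_d$}
For the shift on $\Z^d$ we have $\sup_nM_n\delta_0(m)\asymp_d|m|^{2-d}$ when $m\ne0$. The $p$th power of its $\ell_p$ norm is at least $c_d/(p-p_d)$. This proves the lower bound in Theorem \ref{C}(i).

Fix $\alpha,\beta\in\mathbb R^d$ and $\zeta\in\mathbb R$ such that $1,\zeta,\alpha_i,\beta_i$ $(1\le i\le d)$ are rationally independent. The action $\gamma^mf=f(\cdot+m\cdot\alpha)$ on $L_\infty(\T)$ is strongly ergodic. Suppose that $1\le p\le2$ and that $M_nf$ converges a.e.\ for all $f\in L_p(\T)$. Stein's maximal principle \cite{St} then gives weak type $(p,p)$. Testing on indicators of very short intervals yields $N^d\le C_{p,d}'N^{(d-2)p}$ for all $N$. Hence $p\ge p_d$.

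\subsection{Two noncommutative examples}
We adapt the martingale examples of Junge and Xu \cite{JX05} and of Hong and Ricard \cite{HR}. Given integers $K,n_0\ge1$ and $\varepsilon>0$, there are distinct positive integers $l_k\equiv k\pmod K$, $1\le k\le K$, and integers $n_0<n_1<\dots<n_K$ with the following property. Putting $l_{K+1}=0$,
\begin{equation}\label{select}
\widehat{M_{n_j}}\big((l_k-l_{k'})\beta\big)=\mathbf 1_{\min(k,k')>j}+O(\varepsilon),\qquad k\ne k',\quad0\le j\le K .
\end{equation}
Indeed, given $n_{k-1}$, choose $l_k$ so that $|\ee(l_km\cdot\beta)-1|\le\varepsilon$ for $|m|^2\le n_{k-1}$. Then use Lemma \ref{symb} to choose $n_k$ so that, for all $n\ge n_k$, we have $|\widehat{M_n}|\le\varepsilon$ at $l_k\beta$ and at each $(l_k-l_{k'})\beta$ with $k'<k$.

\begin{proof}[Proof of the lower bound in Theorem \ref{C}(ii)]
On the $K\times K$ matrices put $\gamma^me_{kk'}=\ee((l_k-l_{k'})m\cdot\beta)e_{kk'}$. Let $x=\sum_{k,k'}e_{kk'}$, so that $\|x\|_p=K$. Let $y_j$ be the column vector $(\mathbf 1_{k>j})_k$.

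Suppose $M_nx\le h$ for all $n$. For small $\varepsilon$, \eqref{select} gives $y_jy_j^*\le1+h$. So the triangular matrix $T$ with columns $y_0,\dots,y_{K-1}$ equals $(1+h)^{1/2}T'$, where the columns of $T'$ have norm at most one. The $j$th singular value of $T$ is comparable to $K/j$. Hence
\[
cK\log K\le\|T\|_1\le K^{1/2}\big(K+K^{1/p'}\|h\|_p\big)^{1/2}.
\]
Take $K=\lceil e^{p'}\rceil$. Since $C_{p,d}\ge1$, this gives $C_{p,d}\ge c(p')^2$.
\end{proof}

\begin{proof}[Failure of a.u.\ convergence for $p<2$]
Let $\M=L_\infty(\T)\rtimes\Z$ with its canonical tracial state, where the generating unitary satisfies $v^*fv=f(\cdot+\zeta)$. Put
\[
\gamma^m(fv^l)=\ee(lm\cdot\beta)f(\cdot+m\cdot\alpha)v^l .
\]
The standard basis of $L_2(\M)$ consists of eigenvectors with frequencies $j\alpha+l\beta$. These are irrational unless $j=l=0$, so $\gamma$ is strongly ergodic.

Given $K,n_0,\varepsilon$, take $l_k,n_k$ as in \eqref{select}. By Kronecker's theorem there is $L\ge1$ such that, modulo $1$, $L\alpha$ is arbitrarily close to $0$ and $L\zeta$ is arbitrarily close to $1/K$. Put $f(w)=\mathbf 1_{[0,1/(2K))}(Lw\bmod1)$. For suitable $L$, the projections $f_k=v^{-l_k}fv^{l_k}$, $1\le k\le K$, are mutually orthogonal, and $\|\gamma^mf-f\|_1\le\varepsilon$ for $|m|^2\le n_K$.

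The element $x_K=\sum_{k=1}^Kfv^{l_k}$ has trace zero and satisfies $x_Kx_K^*=Kf$. So $\|x_K\|_p\le K^{1/2-1/p}$. Put $\Delta_k=M_{n_{k-1}}-M_{n_k}$. For small $\varepsilon$, \eqref{select} gives $\|\Delta_kx_K-fv^{l_k}\|_1\le K^{-2}$.

Carry this out successively for $K=K_i=2^{4^i}$. At stage $i$, take $n_0\ge i$ so large that $\|M_n\sum_{i'<i}x_{K_{i'}}\|_2\le K_i^{-2}$ for $n\ge n_0$. This is possible by Lemma \ref{symb} and the spectral theorem. Then $x=\sum_ix_{K_i}$ lies in $L_p$ for every $p<2$, and at each stage
\[
\|\Delta_kx-fv^{l_k}\|_1\le CK^{-2},\qquad1\le k\le K .
\]

Suppose that $M_nx$ converges a.u. Then there is a projection $e$ with $\tau(e)\ge3/4$ for which $\eta_i=\max_k\|(\Delta_kx)e\|_\infty$, taken at stage $i$, tends to $0$. We have
\[
\tau(f_ke)=\tau\big(v^{-l_k}f\cdot fv^{l_k}e\big)\le\eta_i\tau(f)+CK_i^{-2}.
\]
The projection $\sum_kf_k$ has trace $1/2$. Summing over $k$ gives $\frac14\le\frac12\eta_i+CK_i^{-1}$, which is false for large $i$. This completes the proof of Theorem \ref{B}.
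\end{proof}

\end{document}
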